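\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PN}{\mathbb P_N}
\newcommand{\tO}{\tilde O}

\title{Bayes-optimal prediction when coverage is bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FAB prediction region of Hoff minimizes prior expected volume among regions with coverage exactly $1-\alpha$. This article compares it with all regions whose coverage is at least $1-\alpha$. In the nonparametric i.i.d.\ model with $n$ observations, and for every prior supported on a regular parametric family, the Bayes risk of the FAB conformal region exceeds the optimal risk by an amount of exact order $n^{-3/2}$, with constants that do not depend on the prior. An explicit region achieves an improvement of this order without any loss of finite-sample coverage. For smooth priors, a strict improvement exists at every sample size and every level $\alpha<n/(n+1)$. The FAB interval for the normal linear model with known variance is also shown never to be optimal.
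\end{abstract}

\section{Introduction}

Suppose that a random object $Y$ is to be predicted from an observed object $X$, and that their joint distribution lies in a model $\{P_\theta:\theta\in\Theta\}$. A prediction region is a set $A\subset\mathcal X\times\mathcal Y$ whose section $A_x$ is reported when $X=x$. We call the region \emph{valid} if $P_\theta(A)\geq1-\alpha$ for every $\theta$, where $0<\alpha<1$. Given a volume measure $\mu$ and a prior $\pi$, the Bayes risk of the region is
\[
R(A)=\int\E_\theta[\mu(A_X)]\,\pi(d\theta).
\]
We would like to make this risk as small as validity permits.

Building on \citet{faulkenberry}, \citet[Theorem 3]{hoff} constructed a ``frequentist and Bayesian'' (FAB) region for models with a complete sufficient statistic, and proved that it has the smallest Bayes risk among regions with the same coverage function. Under nonparametric i.i.d.\ sampling it is the conformal region whose score is the posterior predictive density. His Theorem 4 extends the comparison to all valid regions, but under a condition that fails for i.i.d.\ sampling. He left open whether a region with equal or greater coverage can do better in general.

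Later optimality results strengthen the validity requirement. \citet{koning} and \citet{tbr} show that conformal prediction with a density score is optimal among regions that are valid for every \emph{exchangeable} distribution, and \citet{li} extends this to covariate shift. It is known that the i.i.d.\ requirement is weaker in a way that can matter. \citet[Appendix A]{li} gives an example in which it permits a smaller risk, and \citet{vovkb} shows that the unsmoothed inductive conformal $p$-value can be improved under it. In the other direction, \citet{nouretdinov} and \citet{vovka} limit the possible gain on the scale of $p$-values and $e$-values. These results do not determine how much expected volume can be saved at a given level.

The main result of this article determines the order of that saving. Let $R^*$ be the smallest risk of any region that is valid under i.i.d.\ sampling from every density. For all large $n$ and every prior on a regular parametric family,
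\[
C_1n^{-3/2}\ \leq\ R(\mathrm{FAB})-R^*\ \leq\ C_2n^{-3/2},
\]
where $C_1,C_2>0$ do not depend on the prior. The right inequality extends Hoff's optimality theorem to all valid regions, up to a small error. The left inequality shows that the order of this error cannot be reduced, and it is achieved by an explicit region.

Section 2 describes the optimal valid region in a general dominated model. Section 3 treats the nonparametric model, first at a fixed sample size and then as $n$ grows. Section 4 gives examples, including the normal linear model, and Section 5 discusses what remains open. The proofs are collected at the end.

\section{Prediction regions via duality}

\subsection{Review of the FAB construction}

Write $q=1-\alpha$. We allow randomization, so that a region is a measurable function $\phi:\mathcal X\times\mathcal Y\to[0,1]$, the probability of including $y$ when $X=x$. Its coverage is $P_\theta\phi=\int\phi\,dP_\theta$. Its risk is $R(\phi)=\int\phi\,dR$, where $R=P^X_\pi\times\mu$, the measure $\mu$ is $\sigma$-finite, and $P^X_\pi$ is the prior predictive distribution of $X$. In this section we assume that each $P_\theta$ has a density $\ell_\theta$ with respect to $R$.

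If $Z$ is a sufficient statistic then $\ell_\theta=h_\theta(Z)\,t_\pi$ for a statistic $t_\pi$ that is free of $\theta$. The FAB region is $\{t_\pi>k_Z\}$, with the cutoff $k_z$ chosen so that the conditional coverage given $Z=z$ is $q$. When $Z$ is complete, constant coverage forces this conditional calibration. Validity alone does not.

\subsection{Optimal regions for a given level}

Let $R^*$ be the infimum of $R(\phi)$ over valid regions. For a finite measure $\Lambda$ on $\Theta$, let $\ell_\Lambda$ be the $R$-density of $\int P_\theta\,\Lambda(d\theta)$, and define
\begin{align*}
D(\Lambda)&=q\Lambda(\Theta)-\int(\ell_\Lambda-1)^+\,dR,\\
M_\Lambda(\phi)&=\int\{(1-\ell_\Lambda)^+\phi+(\ell_\Lambda-1)^+(1-\phi)\}\,dR .
\end{align*}
The quantity $M_\Lambda(\phi)$ measures how far $\phi$ is from the region $\{\ell_\Lambda>1\}$.

\begin{theorem}\label{thm:dual}
Suppose that $R^*<\infty$.
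\begin{enumerate}
\item Some valid region has risk $R^*$, and $R^*=\sup_\Lambda D(\Lambda)$.
\item If $P_\theta\phi=q$ for all $\theta$, then $R(\phi)-R^*=\inf_\Lambda M_\Lambda(\phi)$.
\item There are finitely supported measures $\Lambda_j$ for which $\ell_{\Lambda_j}$ converges almost everywhere to a function $\ell^*$ with values in $[0,\infty]$, such that every optimal region equals $1$ almost everywhere on $\{\ell^*>1\}$ and $0$ almost everywhere on $\{\ell^*<1\}$.
\end{enumerate}
\end{theorem}

This is the classical duality for tests of composite hypotheses \citep{krafft,cvitanic}, stated for a $\sigma$-finite risk measure, and we use it as a tool. Least favorable distributions were applied to prediction sets by \citet{muller}.

When $Z$ is sufficient, item 3 says that an optimal region thresholds the same statistic $t_\pi$ as the FAB region does. However, the reciprocal of its cutoff must be a limit of nonnegative mixtures of the functions $h_\theta$. The size of the gap therefore depends on how well such mixtures can approximate the reciprocal of a conditional quantile.

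\section{Bayes-optimal nonparametric prediction}

\subsection{Conformal regions with a variable level}

Let $\mathcal Y$ be a Euclidean space and $\mu$ Lebesgue measure. Put $N=n+1$, and consider predicting $Y_N$ from $Y_1,\ldots,Y_n$. The model states that $Y_1,\ldots,Y_N$ are i.i.d.\ from an arbitrary distribution $P$ with a density. We write $p_\pi$ for the prior predictive density of any number of observations.

For $y\in\mathcal Y^N$ let $w_i=p_\pi(y_{-i})$, where $y_{-i}$ omits the $i$th coordinate. Let $W_y(x)=w_{(\lceil Nx\rceil)}$, $0<x\leq1$, be the quantile function of $w_1,\ldots,w_N$. Any symmetric measurable function $c:\mathcal Y^N\to[0,1]$ defines a region $\phi^c$ as follows:
\begin{enumerate}
\item List the $N!$ rearrangements of $y$ in increasing order of the value of $p_\pi$ at their first $n$ coordinates, breaking ties lexicographically.
\item Include the first $\lfloor N!c(y)\rfloor$ of them, and include the next with probability $N!c(y)-\lfloor N!c(y)\rfloor$.
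\end{enumerate}
Points with repeated coordinates form a null set and are ignored. Averaging over rearrangements gives
\begin{equation}\label{eq:level}
P^N\phi^c=\int c\,dP^N,\qquad
R(\phi^c)=\int\!\!\int_0^{c(y)}W_y(x)\,dx\,dy .
\end{equation}
The region is non-randomized if $N!c$ is integer-valued.

The constant function $c\equiv q$ gives the FAB region $\phi^q$. It is the region of \citet[Section 4.1]{hoff} when $Nq$ is an integer and the $w_i$ are distinct. In general it has the same risk as the smoothed conformal region with the posterior predictive score.

By (\ref{eq:level}), $\phi^c$ is valid whenever $c-q$ has nonnegative expectation under every i.i.d.\ distribution. This allows $c-q$ to take negative values, as an unbiased estimator of a square does. The improvements below are built on this observation.

\subsection{Improvement at every sample size}

\begin{theorem}\label{thm:finite}
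Let $n\geq1$ and $\alpha<n/(n+1)$. Suppose that $p_\pi$ is continuously differentiable on $\mathcal Y^n$, that $y\mapsto p_\pi(y,\ldots,y)$ is not constant, and that $R(\phi^q)<\infty$. Then there is a valid region $\phi^c$ with $R(\phi^c)<R(\phi^q)$. If $Nq$ is an integer, it can be taken to be non-randomized.
\end{theorem}

The range of $\alpha$ cannot be enlarged. To see this, let $q\leq1/N$ and let $\pi$ be a point mass at a density $f$. Then
\[
\min_iw_i=\int_0^\infty\prod_{i=1}^Nf(y_i)1\{f(y_i)<1/x\}\,dx
\]
is a nonnegative mixture of i.i.d.\ densities. Every valid $\phi$ therefore satisfies $R(\phi)\geq\int\phi\min_iw_i\,dy\geq q\int\min_iw_i\,dy=R(\phi^q)$.

\subsection{The size of the improvement}

Now let $\pi$ be supported on a family of densities $\{f_\theta:\theta\in\Theta\}$, with distributions $P_\theta$, where $\Theta\subset\mathbb R^d$ is compact and convex. The family only expresses prior information, and validity is still required for every density. Write $\sigma_\theta=1/f_\theta$. We assume the following.
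\begin{enumerate}
\item[A1.] The function $f_\theta(y)$ is positive and infinitely differentiable on a neighborhood of $\Theta\times\mathcal Y$, and $\sup_\theta f_\theta(y)\to0$ as $|y|\to\infty$. For some $\epsilon_0>0$, $\sup_\theta\int(\sup_\vartheta\sigma_\vartheta)^{\epsilon_0}\,dP_\theta<\infty$.
\item[A2.] For each $\theta$ there is a $t_\theta$ with $P_\theta\{\sigma_\theta\leq t_\theta\}=q$, and $\nabla_yf_\theta\neq0$ on $\{\sigma_\theta=t_\theta\}$.
\item[A3.] For each $\theta$, the function $1$ and the components of $\nabla_\theta\log f_\theta$ are linearly independent. There are estimators $\check\theta_N$ with $\sup_{N,\theta}\E_\theta|\sqrt N(\check\theta_N-\theta)|^k<\infty$ for all $k$.
\end{enumerate}
Nothing is assumed about $\pi$ itself. In particular, it may be a point mass.

By A1 and Markov's inequality, $t_\theta$ is bounded. By compactness we can fix a closed ball $K\subset\mathcal Y$ on which the functions in A3 are linearly independent for every $\theta$, and outside whose interior $\inf_\theta\sigma_\theta>1+\sup_\theta t_\theta$. Let $H_\theta$ be the orthogonal projection in $L^2(K,P_\theta)$ onto the span of those functions. For a constant $L$, define
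\[
\chi_\theta=1\{\sigma_\theta\leq t_\theta\},\qquad
b_\theta=N^{1/4}1\{|\sigma_\theta-t_\theta|\leq LN^{-1/2}\},\qquad
a_\theta=(I-H_\theta)(\chi_\theta-b_\theta),
\]
with $a_\theta=0$ outside $K$. Thus $\chi_\theta$ indicates the highest density region of $f_\theta$, and $b_\theta$ marks a thin shell around its boundary.

Split the indices into $I_1=\{1,\ldots,N-m\}$ and $I_2=\{N-m+1,\ldots,N\}$, where $m=\lfloor N/2\rfloor$. Let $\tilde\theta$ be the posterior mean of $\theta$ given $(y_i)_{i\in I_1}$. For a constant $\tau$, put
\begin{equation}\label{eq:gamma}
g=\frac1m\sum_{i,j\in I_2,\ i\neq j}a_{\tilde\theta}(y_i)a_{\tilde\theta}(y_j),\qquad
\gamma=\min\{\tau N^{-3/4}g+N^{-2},\ \alpha/2\}.
\end{equation}
Finally, let $c^\pi(y)$ be the average of $q+\gamma$ over the rearrangements of $y$.

\begin{theorem}\label{thm:main}
Assume A1--A3. There are positive constants $L,\tau,C_1,C_2,n_0$, depending only on the family and on $\alpha$, such that the following hold for all $n\geq n_0$ and every prior $\pi$ on $\Theta$.
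\begin{enumerate}
\item The risk $R(\phi^q)$ is finite, and every valid region $\phi$ satisfies
\[
R(\phi)\geq R(\phi^q)-C_2n^{-3/2}.
\]
\item The region $\phi^{c^\pi}$ is valid, and
\[
R(\phi^{c^\pi})\leq R(\phi^q)-C_1n^{-3/2}.
\]
The same is true of the non-randomized region obtained by rounding $c^\pi$ up to a multiple of $1/N!$.
\end{enumerate}
\end{theorem}

The coverage in item 2 is at least $1-\alpha$ for every $P$, with no remainder term. The proof also shows that the average defining $c^\pi$ can be replaced by a single random split, so that $N!$ terms need not be computed.

The exponent has the following informal explanation. The FAB cutoff is a sample quantile, which is a sample average plus a remainder of order $n^{-3/4}$ \citep{bahadur,kiefer}. A mixture of slightly tilted i.i.d.\ densities reproduces the average. It cannot reproduce the remainder, which contains the product of two nearly independent fluctuations: the count inside the highest density region, and the count near its boundary. The statistic $g$ is correlated with this product, and it has nonnegative expectation under every $P$. Moving the level by $n^{-3/4}$ against a cost that fluctuates by $n^{-3/4}$ saves $n^{-3/2}$.

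\section{Examples}

\subsection{Normal populations}

Assumptions A1--A3 hold for multivariate normal densities whose mean and positive definite covariance matrix range over a compact convex set. For $\check\theta_N$ one can take the projection of the sample mean and covariance onto that set. Theorem \ref{thm:main} therefore applies to every compactly supported prior on the normal distributions.

Theorem \ref{thm:finite} also covers the conjugate normal prior for a mean with known variance, whenever $1/(n+1)\leq\alpha<n/(n+1)$. The FAB risk is finite in this case because $W_y(q)\leq\sum_{i<j}(w_iw_j)^{1/2}$, and each summand is an integrable Gaussian function of $y$.

\subsection{Linear regression}

The gap is not special to nonparametric models. Let $X\sim N_n(U\beta,I)$ and $Y\sim N(v^\top\beta,1)$ be independent, where $U$ has full column rank and $v\neq0$. Take $\mu$ to be Lebesgue measure and $\beta\sim N_p(0,\Psi^{-1})$, with $\Psi$ positive definite. This is the known-variance setting of \citet[Section 4.3]{hoff}, and it includes his running example of a normal mean.

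\begin{theorem}\label{thm:reg}
For every $\alpha$, $U$, $v$ and $\Psi$ as above, the optimal valid region is non-randomized and unique up to null sets. Its Bayes risk is strictly smaller than that of the FAB interval.
\end{theorem}

In particular, Theorem 4 of \citet{hoff} does not extend to all multiparameter exponential families.

\section{Discussion}

Theorems \ref{thm:finite} and \ref{thm:reg} answer Hoff's question for both kinds of model that he considered: under mild conditions, some valid region has smaller Bayes risk than the FAB region. Theorem \ref{thm:main} shows that in the nonparametric model the FAB region is nevertheless very close to optimal. No use of independence beyond exchangeability can save more than a multiple of $n^{-3/2}$.

The constants $C_1$, $C_2$ and $n_0$ have not been optimized, and we do not claim that $\phi^{c^\pi}$ attains $R^*$ or that its gain is large in practice. It remains to identify the limit of $n^{3/2}\{R(\phi^q)-R^*\}$, if it exists, and to find the corresponding rates for infinite-dimensional priors and for prediction with covariates.

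\appendix
\section*{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Writing $1=\ell_\Lambda+(1-\ell_\Lambda)^+-(\ell_\Lambda-1)^+$ in $R(\phi)$ gives
\begin{equation}\label{eq:identity}
R(\phi)=D(\Lambda)+\int(P_\theta\phi-q)\,\Lambda(d\theta)+M_\Lambda(\phi).
\end{equation}
Hence $D(\Lambda)\leq R^*$. The regions form a weak-$*$ compact subset of $L^\infty(R)$, on which $P_\theta\phi$ is continuous and $R(\phi)$ is lower semicontinuous. So $R^*$ is attained.

Let $b<R^*$. By compactness, there are finitely many coverage constraints that no region with risk at most $b$ satisfies simultaneously. Since $R$ is $\sigma$-finite, some region of finite risk satisfies them all strictly. The Lagrange duality theorem for finitely many convex constraints then gives a finitely supported $\Lambda$ such that $R(\phi)-\int(P_\theta\phi-q)\,d\Lambda\geq b$ for all $\phi$ of finite risk. Taking $\phi=1\{\ell_\Lambda>1\}$ in (\ref{eq:identity}) gives $D(\Lambda)\geq b$. This proves item 1, and item 2 follows from (\ref{eq:identity}).

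For item 3, choose finitely supported $\Lambda_j$ with $D(\Lambda_j)\to R^*$. Any sequence of nonnegative measurable functions has convex combinations of its tails that converge almost everywhere in $[0,\infty]$ \citep[Lemma A1.1]{delbaen}. Since $D$ is concave, we may therefore assume that $\ell_{\Lambda_j}\to\ell^*$. If $\phi$ is optimal then $M_{\Lambda_j}(\phi)\to0$ by (\ref{eq:identity}), and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $k=\lceil Nq\rceil$, $l=\lfloor Nq\rfloor+1$ and $r=l-k+1\in\{1,2\}$. Then $2\leq k\leq l\leq N$ and $(k-1)/N<q<l/N$.

By symmetry of $p_\pi$ and the assumption on its diagonal, there are a point $z_0$ and a direction $e$ such that the derivative of $p_\pi$ at $(z_0,\ldots,z_0)$, in direction $e$ in any one argument, is $\kappa>0$. Put $z_1=z_0+\delta e$. Let $p_j$ be the value of $p_\pi$ when $j$ arguments equal $z_1$ and the other $n-j$ equal $z_0$. Then $p_j=p_0+j\kappa\delta+o(\delta)$, and so
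\[
T\equiv rp_{k-2}-(r+1)p_{k-1}+p_{l-1}=-\kappa\delta+o(\delta).
\]
Fix $\delta>0$ so that $T<0$ and $p_0<\cdots<p_n$.

Let $E_0$ and $E_1$ be disjoint balls of equal radius centered at $z_0$ and $z_1$. Let $F_j$ be the set of $y$ with $j$ coordinates in $E_1$ and $N-j$ in $E_0$. Define $c=q+\epsilon\gamma_j/\binom Nj$ on $F_j$, where
\[
\gamma_{k-2}=r,\qquad\gamma_{k-1}=-(r+1),\qquad\gamma_l=1,
\]
and define $c=q$ elsewhere. Choose $\epsilon>0$ so that
\begin{equation}\label{eq:range}
c\leq1\text{ on }F_{k-2},\qquad c\geq(k-1)/N\text{ on }F_{k-1},\qquad c\leq l/N\text{ on }F_l.
\end{equation}
With $x_i=P(E_i)$, the arithmetic-geometric mean inequality gives
\[
\int c\,dP^N-q=\epsilon\,x_0^{N-l}x_1^{k-2}\{rx_0^{r+1}-(r+1)x_0^rx_1+x_1^{r+1}\}\geq0,
\]
so $\phi^c$ is valid.

Now let the radius tend to zero. Uniformly on $F_j$, $W_y(x)$ tends to $p_{j-1}$ for $x\leq j/N$ and to $p_j$ for $x>j/N$. By (\ref{eq:level}) and (\ref{eq:range}),
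\[
\{R(\phi^c)-R(\phi^q)\}/\mu(E_0)^N\to\epsilon T<0 .
\]

If $Nq=k$, then $2\leq k\leq n$ and $r=2$. Take $1/\epsilon=6(k-2)!(N-k-1)!$. The three nonzero values of $N!|c-q|$ are the integers
\[
2\binom{N-k+2}3,\qquad(k-1)\binom{N-k+1}2,\qquad\binom{k+1}3 .
\]
They are at most $(N-k)n!$, $n!$ and $n!$ respectively, because $n+1\leq3(n-1)!$, $(k-1)(N-k)\leq(n-1)!$ and $n+1\leq6(n-2)!$. Hence (\ref{eq:range}) holds and $\phi^c$ is non-randomized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Except in Step 4, probabilities refer to the joint distribution in which $\theta\sim\pi$ and $Y=(Y_1,\ldots,Y_N)$ is i.i.d.\ $P_\theta$. We omit the subscript $\theta$ when it is the true value, and write $\PN$ for the empirical distribution.

For random variables, $X=O(\delta_N)$ means that for every $k$, $\|X\|_k\leq C_k\delta_N$ for all large $N$. We write $X=\tO(\delta_N)$ if $X=O(N^\kappa\delta_N)$ for every $\kappa>0$. These bounds are preserved by conditional expectation, and they multiply by H\"older's inequality. An event is \emph{negligible} if its probability decays faster than every power of $N$. Such events can be ignored for variables that are $O(N^j)$ for some $j$. No constant, and no threshold for $N$, depends on $\pi$.

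For $v=(u,h)\in\mathbb R^d\times\mathbb R$ let
\[
S(v)=\{y\in K:\sigma(y)+u^\top\nabla_\theta\sigma(y)\leq t+h\}.
\]
The level set $\{\sigma_\theta=t_\theta\}$ is nonempty, interior to $K$ and free of critical points. Using the left side of the inequality as a local coordinate, we see that
\[
(\theta,u,x)\mapsto P_\theta\{y\in K:\sigma_\theta+u^\top\nabla_\theta\sigma_\theta\leq x\}
\]
is smooth near each point $(\theta,0,t_\theta)$. Let $A_\theta$ and $B_\theta>0$ be its derivatives in $u$ and $x$ at that point. By the implicit function theorem and compactness, $t_\theta$, $A_\theta$ and $B_\theta$ are Lipschitz in $\theta$, and $t_\theta$ and $B_\theta$ are bounded away from zero. For $v,v'$ in a fixed neighborhood of zero,
\begin{equation}\label{eq:smooth}
|PS(v)-q-A^\top u-Bh|\leq C|v|^2,\qquad P\{S(v)\triangle S(v')\}\leq C|v-v'| .
\end{equation}
Also, $|\sigma-t|\leq C|v|$ on $S(v)\triangle S(0)$, and near zero the density of $\sigma-t$ under $P$ is bounded above and below by positive constants.

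\medskip\noindent\emph{Step 1: Expansion of the conformal cutoff.}
Let $\pi_Y$ be the posterior distribution and $\hat\theta$ its mean. Define $s(y)=\int\sigma_\vartheta(y)\,\pi_Y(d\vartheta)$, so that $s(Y_i)=p_\pi(Y_{-i})/p_\pi(Y)$. Let $\hat F$ and $\hat Q$ be the empirical distribution and quantile functions of $s(Y_1),\ldots,s(Y_N)$. Then (\ref{eq:level}) becomes
\begin{equation}\label{eq:risk}
R(\phi^c)=\E\int_0^{c(Y)}\hat Q(x)\,dx .
\end{equation}
If $\hat Q(1-\alpha/3)>x$, then at least $\alpha N/3$ of the variables $\sup_\vartheta\sigma_\vartheta(Y_i)$ exceed $x$. By A1 this has probability at most $2^N(Cx^{-\epsilon_0})^{\alpha N/3}$. Hence $\hat Q(1-\alpha/3)=O(1)$, and $R(\phi^q)$ is finite.

A posterior draw has the same joint distribution with $Y$ as $\theta$ does. By A3, both are within $O(N^{-1/2})$ of $\check\theta_N$. Therefore
\[
r\equiv\int|\vartheta-\theta|^2\,\pi_Y(d\vartheta)=O(N^{-1}),\qquad u_0\equiv\hat\theta-\theta=O(N^{-1/2}).
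\]
Taylor's theorem on $K$, together with the bound $s>t+1$ outside $K$, gives
\begin{equation}\label{eq:sandwich}
S(u_0,h-Cr)\subset\{s\leq t+h\}\subset S(u_0,h+Cr)\qquad\text{for }|h|<1 .
\end{equation}

Define $\rho(v)=(\PN-P)(1_{S(v)}-1_{S(0)})$. The sets $S(v)$ are determined by half-spaces in $\mathbb R^{d+1}$, so the sets $S(v)\setminus S(v')$ form a class of bounded Vapnik--Chervonenkis dimension. For such a class, with probability at least $1-\delta$, every member $F$ satisfies
\[
|\PN F-PF|\leq C\{(P(F)\log(N/\delta)/N)^{1/2}+\log(N/\delta)/N\}
\]
\citep[Theorem 5.1]{bbl}. Take $\delta=\exp(-\log^2N)$. By (\ref{eq:smooth}), outside a negligible event and for all $v,v'$ near zero,
\begin{equation}\label{eq:modulus}
|\rho(v)-\rho(v')|\leq C(\log N)^2\{(|v-v'|/N)^{1/2}+1/N\}.
\end{equation}

Put
\[
\bar\chi=\PN\chi-q,\qquad h_0=-(\bar\chi+A^\top u_0)/B,\qquad v_0=(u_0,h_0),\qquad\rho_0=\rho(v_0).
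\]
Then $v_0=O(N^{-1/2})$ and $\rho_0=\tO(N^{-3/4})$. Since $\PN S(v)=PS(v)+\bar\chi+\rho(v)$, equations (\ref{eq:smooth}), (\ref{eq:sandwich}) and (\ref{eq:modulus}) show that for any random $x=\tO(N^{-3/4})$,
\begin{equation}\label{eq:F}
\hat F(t+h_0+x)=q+Bx+\rho_0+\tO(N^{-7/8}).
\end{equation}
Let $\gamma=\tO(N^{-3/4})$ be any random variable with values in $(-q,\alpha/2]$. Apply (\ref{eq:F}) with $x=(\gamma-\rho_0)/B\pm N^{-7/8+\kappa}$, where $0<\kappa<1/8$. Outside a negligible event, the two values of $\hat F$ lie strictly on opposite sides of $q+\gamma$. Since $\hat Q(q+\gamma)=O(1)$, it follows that
\begin{equation}\label{eq:Q}
\hat Q(q+\gamma)=t+h_0+(\gamma-\rho_0)/B+\tO(N^{-7/8}).
\end{equation}
Finally, $\E[u_0\mid Y]=0$ and $A_\theta/B_\theta$ is Lipschitz. Subtracting $A_{\hat\theta}/B_{\hat\theta}$ therefore gives
\begin{equation}\label{eq:post}
\E[A^\top u_0/B\mid Y]=O(N^{-1}).
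\end{equation}

\medskip\noindent\emph{Step 2: Decoupling the remainder.}
Let $V=\{|\sigma-t|\leq N^{-1/4}\}$, $P_V=P(\cdot\mid V)$ and $J=\{i:Y_i\in V\}$. Then $P(V)$ is of order $N^{-1/4}$, and $|J|=NP(V)+O(N^{3/8})$. Form $Y'$ from $Y$ by redrawing each $Y_i$, $i\in J$, independently from $P_V$, and use primes for quantities computed from $Y'$. The pair $(\theta,Y')$ has the same distribution as $(\theta,Y)$. Let $\mathcal G$ be the $\sigma$-algebra generated by $(\theta,Y')$. Given $\mathcal G$, the $Y_i$ with $i\in J$ are i.i.d.\ $P_V$, and the others are fixed.

We claim that
\begin{equation}\label{eq:stable}
v_0-v_0'=\tO(N^{-5/8}),\qquad\tilde\theta-\tilde\theta'=\tO(N^{-5/8}).
\end{equation}
The density of $\pi_{Y'}$ with respect to $\pi_Y$ is proportional to $e^{G(\vartheta)}$, where
\[
G(\vartheta)=\sum_{i\in J}\log\{f_\vartheta(Y_i')/f_\vartheta(Y_i)\}.
\]
Given $\theta$, the gradient $\nabla G(\theta)$ is a sum of $N$ independent, bounded, centered terms, each nonzero with probability at most $P(V)$. By Rosenthal's inequality it is $O(N^{3/8})$. The Hessian of $G$ is bounded by $C|J|=O(N^{3/4})$. So for $0<\kappa<1/8$, the oscillation of $G$ on the ball of radius $N^{-1/2+\kappa}$ about $\theta$ is $O(N^{-1/8+\kappa})$.

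This oscillation bounds the total variation distance between the two posteriors conditioned on the ball. The mass that either posterior puts outside the ball is $O(N^{-j})$ for every $j$, because $r$ and $r'$ are $O(N^{-1})$ and the same argument applies to all higher posterior moments. Hence $\hat\theta-\hat\theta'=O(N^{-5/8+2\kappa})$. The same reasoning applies to $\tilde\theta$, and Rosenthal's inequality gives $\bar\chi-\bar\chi'=O(N^{-5/8})$. This proves (\ref{eq:stable}).

Let $\psi=1_{S(v_0')}-1_{S(0)}$, redefined to be zero on the negligible event that it does not vanish outside $V$. It is $\mathcal G$-measurable, and $P_V|\psi|=O(N^{-1/4})$. Define
\[
\rho_1=\frac1N\sum_{i\in J}\{\psi(Y_i)-P_V\psi\}.
\]
Then $(\PN-P)\psi-\rho_1=\{|J|/N-P(V)\}P_V\psi=O(N^{-7/8})$. Combining this with (\ref{eq:modulus}) and (\ref{eq:stable}), we obtain
\begin{equation}\label{eq:rho}
\rho_0=\rho_1+\tO(N^{-13/16}),\qquad
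\E[\rho_1\mid\mathcal G]=0,\qquad
\E\rho_1^2\leq\E[|J|\,P_V|\psi|]/N^2\leq CN^{-3/2}.
\end{equation}

\medskip\noindent\emph{Step 3: Proof of item 1.}
Let $\eta_\theta=-(\chi_\theta-q)/(B_\theta t_\theta)$. This function is uniformly bounded and $P_\theta\eta_\theta=0$, so $f_\theta(1+\eta_\theta/N)$ is a probability density for large $N$. Let $\Lambda$ give weight $t_\theta\,\pi(d\theta)$ to the i.i.d.\ distribution with this density. Then $\ell_\Lambda(Y)=\lambda/s(Y_N)$, where
\[
\lambda=\E\Big[t\prod_{i=1}^N\{1+\eta(Y_i)/N\}\,\Big|\,Y\Big].
\]
Write $\hat t=\hat Q(q)$. By Theorem \ref{thm:dual} and averaging over rearrangements,
\begin{align}
R(\phi^q)-R^*\leq M_\Lambda(\phi^q)
&=\E\Big[\int_0^q(\hat Q-\lambda)^+\,dx+\int_q^1(\lambda-\hat Q)^+\,dx\Big]\nonumber\\
&\leq\E\big[\,|\lambda-\hat t|\,|\hat F(\lambda)-q|\,\big].\label{eq:gap}
\end{align}

The product in $\lambda$ is $1+\PN\eta+O(N^{-1})$, and $t\,\PN\eta=-\bar\chi/B$. With (\ref{eq:post}) this gives $\lambda=\E[t+h_0\mid Y]+O(N^{-1})$. Since $\hat t$ is a function of $Y$, we may take the conditional expectation of (\ref{eq:Q}) with $\gamma=0$ to obtain
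\[
\lambda-\hat t=\E[\rho_0/B\mid Y]+\tO(N^{-7/8}).
\]
Thus $\lambda-\hat t=\tO(N^{-3/4})$, and $\|\lambda-\hat t\|_2\leq CN^{-3/4}$ by (\ref{eq:rho}).

By (\ref{eq:Q}) again, $\lambda-t-h_0=\lambda-\hat t-\rho_0/B+\tO(N^{-7/8})$. Substituting this for $x$ in (\ref{eq:F}) gives $\hat F(\lambda)-q=B(\lambda-\hat t)+\tO(N^{-7/8})$. By the Cauchy--Schwarz inequality, (\ref{eq:gap}) is at most $CN^{-3/2}$.

\medskip\noindent\emph{Step 4: Validity.}
From now on $g$ and $\gamma$ are given by (\ref{eq:gamma}), and constants may depend on $L$ and $\tau$ unless we say otherwise. On $K$ the densities $f_\vartheta$ are uniformly bounded above and below, and the Gram matrices defining $H_\vartheta$ have uniformly bounded inverses. Hence, uniformly in $\vartheta$,
\begin{equation}\label{eq:a}
|H_\vartheta b_\vartheta|\leq CN^{-1/4},\qquad|a_\vartheta|\leq CN^{1/4},\qquad\int a_\vartheta^2\,dy\leq C .
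\end{equation}
Write $a=a_{\tilde\theta}$ and $T=m^{-1/2}\sum_{I_2}a(Y_i)$, so that $g=T^2-m^{-1}\sum_{I_2}a(Y_i)^2$. Then
\[
T^2-CN^{1/2}\leq g\leq CN^{3/2}.
\]
In particular $\gamma>-q$ for large $N$, so $c^\pi$ takes values in $[0,1]$.

Let the sample be i.i.d.\ from an arbitrary $P$, and condition on $(Y_i)_{i\in I_1}$. Then $\E g=(m-1)(Pa)^2\geq0$. By Hoeffding's inequality, the event $F=\{|T-\E T|>N^{1/3}\}$ has probability at most $\delta_N=2\exp(-N^{1/6}/C)$. There are two cases.
\begin{itemize}
\item If $|\E T|\leq2N^{1/3}$, then $g\leq9N^{2/3}$ outside $F$. For large $N$ the truncation in (\ref{eq:gamma}) acts only on $F$, and so $\E\gamma\geq N^{-2}-CN^{3/4}\delta_N$.
\item If $|\E T|>2N^{1/3}$, then $g\geq N^{2/3}-CN^{1/2}\geq0$ outside $F$, and so $\E\gamma\geq N^{-2}(1-\delta_N)-\delta_N$.
\end{itemize}
Both bounds are positive once $N$ exceeds a threshold that does not depend on $P$. Hence $\int c^\pi\,dP^N\geq q$, and $\phi^{c^\pi}$ is valid.

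\medskip\noindent\emph{Step 5: Expansion of the risk.}
Return to the joint distribution of $(\theta,Y)$, and put $\epsilon=N^{-3/4}$. By construction, $a$ is Lebesgue-orthogonal to $f_\vartheta$ and $\nabla_\vartheta f_\vartheta$ at $\vartheta=\tilde\theta$. Taylor's theorem and (\ref{eq:a}) give $|Pa|\leq C|\tilde\theta-\theta|^2=O(N^{-1})$. Rosenthal's inequality then gives $T=O(1)$ and $m^{-1}\sum_{I_2}a(Y_i)^2=Pa^2+O(N^{-1/4})$. Therefore $g=O(1)$ and $\gamma=\tau\epsilon g+O(N^{-2})$.

The function $c\mapsto\int_0^c\hat Q$ is convex and $Y$ is exchangeable. So (\ref{eq:risk}) and Jensen's inequality give
\[
R(\phi^{c^\pi})-R(\phi^q)\leq\E\int_q^{q+\gamma}\hat Q(x)\,dx\leq\E[\gamma\,\hat Q(q+\gamma)].
\]
Given $\theta$ and $(Y_i)_{i\in I_1}$, the means of $g$ and of $g\sum_{I_2}\{\chi(Y_i)-q\}/N$ are
\[
(m-1)(Pa)^2\qquad\text{and}\qquad2(m-1)N^{-1}\,Pa\,P\{a(\chi-q)\}.
\]
Both are $O(N^{-1})$. Since $g$ is a function of $Y$, these bounds and (\ref{eq:post}) give $\E[g(t+h_0)]=O(N^{-1})$. Substituting (\ref{eq:Q}) and (\ref{eq:rho}), we find
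\begin{equation}\label{eq:change}
R(\phi^{c^\pi})-R(\phi^q)\leq\tau^2\epsilon^2\,\E[g^2/B]-\tau\epsilon\,\E[g\rho_1/B]+o(\epsilon^2).
\end{equation}

\medskip\noindent\emph{Step 6: The correlation is positive.}
Let $e_\vartheta=(I-H_\vartheta)\chi_\vartheta$ on $K$, extended by zero, and write $e=e_\theta$. Then $Pe=0$ and $P(e\chi)=Pe^2$. The function $\theta\mapsto P_\theta e_\theta^2$ is continuous. It is positive, because $\chi_\theta$ does not agree almost everywhere on $K$ with a continuous function. Hence $c_0\equiv\inf_\theta P_\theta e_\theta^2/B_\theta>0$.

Let $b'=b_{\tilde\theta'}$, redefined to be zero on the negligible event that it does not vanish outside $V$. Note that $P_Vb'\leq C$. With $J_2=J\cap I_2$, define
\[
\xi=\frac1{\sqrt m}\sum_{i\in I_2}e(Y_i'),\qquad
\zeta=\frac1{\sqrt m}\sum_{i\in J_2}\{b'(Y_i)-P_Vb'\},\qquad
\nu=P(e-b')^2 .
\]
Both $\xi$ and $\nu$ are $\mathcal G$-measurable, and $\xi,\zeta=O(1)$ by Rosenthal's inequality.

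We first show that $g$ is close to $(\xi-\zeta)^2-\nu$. The function $\sigma_\vartheta-t_\vartheta$ is Lipschitz in $\vartheta$, uniformly on $K$, and has a bounded density near zero. Therefore
\[
P(e_{\tilde\theta}-e)^2\leq C|\tilde\theta-\theta|,\qquad
P(b_{\tilde\theta}-b_{\tilde\theta'})^2\leq CN^{1/2}|\tilde\theta-\tilde\theta'| .
\]
With (\ref{eq:stable}) and (\ref{eq:a}), these give $P(a-e+b')^2=\tO(N^{-1/8})$. The functions $a$, $e$ and $b'$ are determined by $\theta$ and $(Y_i,Y_i')_{i\in I_1}$, and given these the $Y_i$, $i\in I_2$, are i.i.d.\ $P$. So, up to an error that tends to zero in $L^2$,
\[
T=m^{-1/2}\sum_{I_2}e(Y_i)-m^{-1/2}\sum_{I_2}\{b'(Y_i)-Pb'\}.
\]
The first term differs from $\xi$ by a centered variable with variance at most $CN^{-1/4}$. The second differs from $\zeta$ by $m^{-1/2}\{|J_2|-mP(V)\}P_Vb'=O(N^{-1/8})$. Since all moments are bounded, $g-\{(\xi-\zeta)^2-\nu\}\to0$ in $L^2$. By (\ref{eq:rho}),
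\begin{equation}\label{eq:corr}
\E[g\rho_1/B]=\E[(\zeta^2-2\xi\zeta)\rho_1/B]+o(\epsilon).
\end{equation}

Given $\mathcal G$, both $\zeta$ and $\rho_1$ are sums of independent centered terms. Hence
\begin{align*}
|\E[\zeta^2\rho_1\mid\mathcal G]|&\leq\frac{2|J|}{mN}N^{1/2}P_V|\psi|=O(N^{-1}),\\
\E[\zeta\rho_1\mid\mathcal G]&=\frac{|J_2|}{N\sqrt m}\{P_V(b'\psi)-P_Vb'\,P_V\psi\}
=\frac{\sqrt m}NP(b'\psi)+O(N^{-1}).
\end{align*}
For the rest of this step, $C$ does not depend on $L$. Apart from negligible events, $b'=N^{1/4}$ wherever $\psi\neq0$, unless $|v_0'|+|\tilde\theta'-\theta|>LN^{-1/2}/C$. In every case $|P(b'\psi)-N^{1/4}P\psi|\leq N^{1/4}P|\psi|$, and $P|\psi|\leq C|v_0'|$. It follows that for large $N$,
\[
\|P(b'\psi)-N^{1/4}P\psi\|_2\leq CN^{-1/4}/L .
\]
By (\ref{eq:smooth}) and the definition of $h_0'$, $P\psi=-\bar\chi'+O(N^{-1})$. Moreover $\|\xi\|_2\leq1$ and $\E[\xi\bar\chi'\mid\theta]=(\sqrt m/N)Pe^2$. Substituting into (\ref{eq:corr}) gives
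\[
\E[g\rho_1/B]\geq\epsilon\,\{(2m/N)c_0-C/L-o(1)\}.
\]

Choose $L$ so that the right side exceeds $\epsilon c_0/2$ for large $N$. Then choose $\tau>0$ so that $\tau\E[g^2/B]\leq c_0/4$ for all large $N$ and all $\pi$. By (\ref{eq:change}),
\[
R(\phi^{c^\pi})-R(\phi^q)\leq-\{\tau c_0/4-o(1)\}N^{-3/2}.
\]
Rounding $c^\pi$ up preserves validity and adds at most $\E\hat Q(1-\alpha/3)/N!$ to the risk. This proves item 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The usual prediction interval is valid and has constant width, so $R^*<\infty$. Put $Z=U^\top X+vY$, $M=U^\top U+vv^\top$ and $w_0=1+v^\top(U^\top U)^{-1}v$, and define
\[
\varepsilon=\sqrt{w_0}\,(Y-v^\top M^{-1}Z),\qquad
\delta_z=\sqrt{w_0}\,v^\top\{M^{-1}-(M+\Psi)^{-1}\}z .
\]
Then $\varepsilon$ is standard normal and independent of $Z$, and $\delta_z$ is a nonzero linear function of $z$. Completing the square as in \citet[Section 4.3]{hoff} gives
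\[
\ell_\beta=e^{\beta^\top Z-\beta^\top M\beta/2}\,t_\pi,\qquad
-2\log t_\pi=\kappa(\varepsilon+\delta_Z)^2+Q(Z),
\]
where $\kappa>0$ and $Q$ is a quadratic polynomial. The FAB region is $\{|\varepsilon+\delta_Z|<r(\delta_Z)\}$, where $r(\delta)>0$ solves $\Phi(\delta+r)-\Phi(\delta-r)=q$.

By Theorem \ref{thm:dual}, $\ell^*=h^*(Z)t_\pi$, where $h^*$ is an almost everywhere limit of Laplace transforms $h_j$ of finitely supported measures. The set $\{\ell^*=1\}$ is null, so the optimal region is $\{\ell^*>1\}$ up to null sets.

Suppose that this is the FAB region. Then $2\log h^*(z)=\kappa r(\delta_z)^2+Q(z)$ almost everywhere. By Fubini's theorem there is a line along which $\delta_z$ is not constant, and on which both this identity and the convergence of $h_j$ hold almost everywhere. Parametrize the line by $\delta$.

The restrictions of the $h_j$ to this line are entire, are convex on $\mathbb R$, and satisfy $|h_j(\delta)|\leq h_j(\mathrm{Re}\,\delta)$. They are therefore locally uniformly bounded. By Montel's theorem there is an entire function $h$ with $|h(\delta)|\leq h(\mathrm{Re}\,\delta)$ and
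\[
h(\delta)=\exp[\{\kappa r(\delta)^2+Q(\delta)\}/2]\qquad\text{for real }\delta .
\]
Since $r(\delta)\leq|\delta|+r(0)$, the order of $h$ is at most two.

Suppose first that $h$ has no zeros. By Hadamard's theorem $r^2$ is a polynomial of degree at most two. It is even, so $r(\delta)^2=r(0)^2+b\delta^2$. But $\Phi(r-\delta)-q=\Phi(-r-\delta)$ shows that $r(\delta)=\delta+\Phi^{-1}(q)+O(e^{-\delta^2/2})$ as $\delta\to\infty$. This forces $b=1$ and $r(0)=0$, a contradiction.

Suppose instead that $h$ has a zero, of multiplicity $k$. The function
\[
G(\delta,\omega)=\{\Phi(\delta+\sqrt\omega)-\Phi(\delta-\sqrt\omega)\}^2
\]
is entire in both arguments. Near $\delta=0$, the function $\omega(\delta)=\{2\log h(\delta)-Q(\delta)\}/\kappa$ satisfies $G(\delta,\omega(\delta))=q^2$. Continue this identity $j$ times along a loop that starts at $0$ and encloses only the chosen zero. We obtain
\[
G(0,\,r(0)^2+4\pi ijk/\kappa)=q^2\qquad\text{for all }j\geq1 .
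\]
However, $G(0,\omega)=\mathrm{erf}(\sqrt{\omega/2})^2$, and $1-\mathrm{erf}(z)\sim e^{-z^2}/(z\sqrt\pi)$ as $z\to\infty$ with $|\arg z|\leq\pi/2$. The left side therefore tends to $1$ as $j\to\infty$, which contradicts $q<1$.
\end{proof}

\end{document}
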